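\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\End}{End}
\newcommand{\K}{\mathbb K}
\newcommand{\gl}{\mathfrak{gl}}

\begin{document}

\title[Symmetries and Haantjes torsion]{Symmetries and Haantjes torsion: a short proof of the Bolsinov--Konyaev--Matveev conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bolsinov, Konyaev and Matveev conjectured, and Arsie and Lorenzoni proved, that $n$ pointwise independent mutual symmetries in dimension $n$ have zero Haantjes torsion as soon as one of their linear combinations is $\gl$-regular. We give a short proof directly from the definitions. It rests on one linear algebraic equation, satisfied at each point by every symmetry of an operator field. The same proof allows one to replace $\gl$-regularity with the existence of a cyclic vector for the family of symmetries as a whole.
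\end{abstract}

\maketitle

\section{Introduction}

Consider an $n$-component system of hydrodynamic type
\begin{equation}\label{eq:system}
{\bf u}_t=A({\bf u})\,{\bf u}_x,
\end{equation}
where $A$ is an operator field, i.e.\ a tensor field of type $(1,1)$. Tsarev's integration theory \cite{Tsarev} starts from the existence of Riemann invariants, which for strictly hyperbolic systems means that the Haantjes torsion of $A$ is zero. One may ask whether this is already forced by the presence of sufficiently many commuting flows.

To make the question precise, associate with two commuting operator fields $L,K$ the tensor field
\begin{equation}\label{eq:bracket}
\langle L,K\rangle(Y,Z):=[LY,KZ]-L[Y,KZ]-K[LY,Z]+LK[Y,Z],
\end{equation}
introduced by Nijenhuis \cite[formula 3.9]{Nij}. (The opposite sign is used in \cite{AL,BKMint}; this affects nothing below.) One calls $L$ a \emph{symmetry} of $K$ if $LK=KL$ and $\langle L,K\rangle(Y,Y)=0$ for all $Y$. This condition expresses the compatibility of the two corresponding systems \eqref{eq:system}. It is unchanged when $L$ and $K$ are exchanged, and it is linear over the constants in each of them. Operator fields which are pairwise symmetries are called \emph{mutual symmetries}. Finally, $A$ is \emph{$\gl$-regular at $p$} if $v,Av,\dots,A^{n-1}v$ are linearly independent for some tangent vector $v$ at $p$.

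\begin{conjecture}[Bolsinov--Konyaev--Matveev \cite{BKMint}]\label{conj}
If $K_1,\dots,K_n$ are pointwise linearly independent mutual symmetries on a manifold of dimension $n$, and $A=\sum_ic_iK_i$ is $\gl$-regular for some constants $c_i$, then every $K_i$ has zero Haantjes torsion.
\end{conjecture}

The following results are known.
\begin{itemize}
\item In \cite{BKMint} the statement was proved when $A$ has simple spectrum, and checked by computer for some Jordan types in low dimension.
\item In \cite{AL} Arsie and Lorenzoni proved it in general, showing that $\gl$-regularity at one point gives the conclusion near that point. They construct a torsionless connection with $d_\nabla A=0$ and characterize the symmetries of $A$ by means of $d_\nabla$. Expanding a suitable symmetry in powers of $A$, they find that the Nijenhuis torsion of $A$ has a special form, for which the Haantjes torsion cancels. They then pass from $A$ to the $K_i$ by a theorem of Bogoyavlenskij \cite{Bog}. This is the only general proof we are aware of, and the one reported in the survey \cite[Section 9.4]{BKMprob}.
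\item In \cite{BKMloc} $\gl$-regular operator fields with zero Haantjes torsion were described near algebraically generic points. As observed in \cite{AL}, it follows that near such points the systems of Conjecture \ref{conj} come from F-manifolds.
\end{itemize}

Our purpose is to give a simpler proof. Let $N_K$ and $H_K$ be the Nijenhuis and Haantjes torsions of an arbitrary operator field $K$. We work with a tensor lying halfway between the two:
\begin{equation}\label{eq:S}
S_K(Y,Z):=N_K(Y,KZ)-K\,N_K(Y,Z).
\end{equation}
The definition of $H_K$ reads $H_K(Y,Z)=S_K(KY,Z)-KS_K(Y,Z)$. On the other hand, we show that every symmetry $L$ of $K$ satisfies
\[
S_K(Lv,v)=L\,S_K(v,v)
\]
for all tangent vectors $v$, an equation containing no derivatives of $L$. When there are enough symmetries, this equation forces $S_K(\cdot,v)$ to commute with $K$, which is the same as $H_K(\cdot,v)=0$. The argument needs neither a connection nor an expansion in powers of $A$. It treats all dimensions and all the $K_i$ at once, and the only outside fact it uses is that $N_K$ is a tensor.

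Three of its ingredients have earlier sources. The calculus of Section \ref{sec:constraint} is a version, for several commuting operators, of Bogoyavlenskij's action of polynomials in three variables on $(1,2)$-tensors \cite{Bog}; we apply it to the Lie bracket itself, as in the recursive description of torsions in \cite{TT}. The device of choosing a constant combination of the $K_i$ with a prescribed value at one point is taken from \cite{BKMint} and \cite[Lemma 4.10]{AL}. The linear algebra of Section \ref{sec:cyclic} is standard, and we use it as in \cite[Lemma 2.1]{BKMdual}.

Section \ref{sec:cyclic} fixes the notation and discusses cyclic vectors, Section \ref{sec:constraint} establishes the equation above, and Section \ref{sec:main} contains the proof of Conjecture \ref{conj}. An appendix, on which that proof does not depend, recovers two further statements of \cite{AL} by the same method.

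\section{Cyclic families}\label{sec:cyclic}

We work on a manifold $M$ of dimension $n$, which may be smooth or real analytic ($\K=\mathbb R$), or complex ($\K=\mathbb C$). Vector fields are understood to be local, and a subscript $p$ denotes the value of a tensor field at $p\in M$. The Nijenhuis and Haantjes torsions of an operator field $K$ are the skew-symmetric tensor fields $N_K:=\langle K,K\rangle$ and
\begin{equation}\label{eq:H}
\begin{split}
H_K(Y,Z):={}&N_K(KY,KZ)-K\,N_K(KY,Z)\\
&-K\,N_K(Y,KZ)+K^2N_K(Y,Z).
\end{split}
\end{equation}

\begin{definition}
Let $K_1,\dots,K_n$ be operator fields with $K_iK_j=K_jK_i$ for all $i,j$. A vector $v\in T_pM$ is \emph{cyclic} for this family if $K_1v,\dots,K_nv$ is a basis of $T_pM$. If such a vector exists, the family is \emph{cyclic at $p$}.
\end{definition}

\begin{lemma}\label{lem:cyclic}
Let $K_1,\dots,K_n$ be pairwise commuting operator fields.
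\begin{enumerate}
\item[(i)] The points at which the family is cyclic form an open set, and at each of them the cyclic vectors span the tangent space.
\item[(ii)] If the $K_i$ are linearly independent at $p$ and $A=\sum_ic_iK_i$ is $\gl$-regular at $p$, then the family is cyclic at $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In a chart, the condition $\det(K_1v,\dots,K_nv)\neq0$ is open both in the point and in $v$, and a nonempty open subset of a vector space spans it.

(ii) Let $v,Av,\dots,A^{n-1}v$ be a basis of $T_pM$. If $P=\sum_ia_i(K_i)_p$ annihilates $v$, then $PA^kv=A^kPv=0$ for every $k$. Hence $P=0$, and all the $a_i$ vanish. Thus $K_1v,\dots,K_nv$ are linearly independent.
\end{proof}

\section{An algebraic equation for the symmetries of an operator field}\label{sec:constraint}

In this section $K$ is an arbitrary operator field. Since $N_K$ is a tensor field, so is $S_K$, and comparing \eqref{eq:S} with \eqref{eq:H} gives
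\begin{equation}\label{eq:HS}
H_K(Y,Z)=S_K(KY,Z)-K\,S_K(Y,Z).
\end{equation}

\begin{lemma}\label{lem:key}
If $L$ is a symmetry of $K$, then for every tangent vector $v$
\begin{equation}\label{eq:key}
S_K(Lv,v)=L\,S_K(v,v).
\end{equation}
\end{lemma}

\begin{proof}
We work in a chart. Let $T$ be a $\K$-bilinear map sending pairs of vector fields to vector fields; it need not be a tensor. For an operator field $P$ put
\begin{align*}
(\lambda_PT)(Y,Z)&:=T(PY,Z)-P\,T(Y,Z),\\
(\rho_PT)(Y,Z)&:=T(Y,PZ)-P\,T(Y,Z).
\end{align*}
The four operations $\lambda_K,\rho_K,\lambda_L,\rho_L$ commute with one another. Indeed, they are built by applying $K$ or $L$ in one of three places: the first argument of $T$, its second argument, or its value. Applications in different places always commute, and applications in the same place commute because $KL=LK$.

If $\beta(Y,Z):=[Y,Z]$ denotes the Lie bracket, then by \eqref{eq:bracket} and \eqref{eq:S}
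\[
\langle L,K\rangle=\lambda_L\rho_K\beta,\qquad
N_K=\lambda_K\rho_K\beta,\qquad
S_K=\rho_KN_K.
\]
Reordering the factors, we obtain
\begin{equation}\label{eq:reorder}
\lambda_LS_K=(\lambda_L\rho_K)(\lambda_K\rho_K)\beta
=(\lambda_K\rho_K)(\lambda_L\rho_K)\beta
=\lambda_K\rho_K\langle L,K\rangle .
\end{equation}
By hypothesis $T:=\langle L,K\rangle$ is skew-symmetric, so evaluating \eqref{eq:reorder} on a pair $(Y,Y)$ yields
\begin{multline*}
S_K(LY,Y)-L\,S_K(Y,Y)\\
=T(KY,KY)-K\bigl(T(KY,Y)+T(Y,KY)\bigr)+K^2\,T(Y,Y)=0.
\end{multline*}
Since $S_K$ is a tensor field, \eqref{eq:key} follows by taking for $Y$ any vector field extending $v$.
\end{proof}

\begin{remark}
\normalfont
Suppose that at some point $K$ and $L$ are diagonal in a common basis, with eigenvalues $k_i$ and $l_i$. The polarization of \eqref{eq:key} then reads
\[
\bigl((l_i-l_r)(k_j-k_r)-(l_j-l_r)(k_i-k_r)\bigr)\,(N_K)^r_{ij}=0
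\]
(no summation). Relations of this kind are familiar from writing the commutativity of two flows in a frame of eigenvectors, and we claim no novelty for this case. The advantage of \eqref{eq:key} is that it holds regardless of the Jordan type.
\end{remark}

\section{The Haantjes torsion of an operator field with a cyclic family of symmetries}\label{sec:main}

We now combine the two lemmas. Conjecture \ref{conj} will be a special case of the following theorem.

\begin{theorem}\label{thm:main}
Let $K_1,\dots,K_n$ be symmetries of an operator field $K$, with $K_iK_j=K_jK_i$ for all $i,j$. Then $H_K$ vanishes at every point at which the family $K_1,\dots,K_n$ is cyclic.
\end{theorem}

\begin{proof}
Let $v\in T_pM$ be cyclic and let $w\in T_pM$ be arbitrary. Since the vectors $K_iv$ form a basis, there are linear combinations $L,L'$ of the $K_i$, with constant coefficients, such that
\[
Lv=w,\qquad L'v=Kw.
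\]
Both are symmetries of $K$. The endomorphism $(L'-KL)_p\in\End(T_pM)$ annihilates $v$ and commutes with every $(K_i)_p$. It therefore annihilates every $K_iv$, so it is zero. By \eqref{eq:HS} and Lemma \ref{lem:key},
\[
H_K(w,v)=S_K(L'v,v)-K\,S_K(Lv,v)=(L'-KL)_p\,S_K(v,v)=0.
\]
As $w$ is arbitrary and the cyclic vectors span $T_pM$ by Lemma \ref{lem:cyclic}(i), we conclude that $(H_K)_p=0$.
\end{proof}

This gives the conjecture, in the form proved in \cite[Proposition 4.2 and Theorem 4.3]{AL}.

\begin{corollary}\label{cor:BKM}
Let $K_1,\dots,K_n$ be mutual symmetries and let $A=\sum_ic_iK_i$, with $c_i\in\K$. If at a point $p$ the $K_i$ are linearly independent and $A$ is $\gl$-regular, then $H_A,H_{K_1},\dots,H_{K_n}$ vanish on a neighborhood of $p$. If such points are dense in $M$, these tensors vanish on all of $M$. In particular, Conjecture \ref{conj} holds.
\end{corollary}

\begin{proof}
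By Lemma \ref{lem:cyclic} the family $K_1,\dots,K_n$ is cyclic at all points of a neighborhood of $p$. Its members are symmetries of each $K_j$ and, by linearity, of $A$. Apply Theorem \ref{thm:main} with $K=K_j$ and with $K=A$. The statement about dense sets follows by continuity.
\end{proof}

We close by comparing hypotheses. Theorem \ref{thm:main} requires the $K_i$ to commute as endomorphisms, but not to be symmetries of one another. It also does not require any combination of them to be $\gl$-regular. For instance, it applies to every operator Frobenius algebra of mutual symmetries in the sense of \cite{BKMdual}, because cyclicity is condition (A1) of that paper. Already in dimension four there are Frobenius algebras of this kind with no $\gl$-regular element \cite[Section 2]{BKMdual}.

\section{Appendix: commuting operator fields and the case of one symmetry}

The first proposition shows that, in Corollary \ref{cor:BKM}, the Haantjes torsion of \emph{every} symmetry of $A$ vanishes near $p$, whether or not that symmetry is a constant combination of the $K_i$. It is a pointwise form of the theorem of Bogoyavlenskij \cite{Bog} quoted in \cite{AL}, and the proof rederives his formula for the Haantjes torsion of a polynomial in $A$.

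\begin{proposition}
Let $A,B$ be commuting operator fields. If $A$ is $\gl$-regular at $p$ and $(H_A)_p=0$, then $(H_B)_p=0$.
\end{proposition}

\begin{proof}
Let $v,Av,\dots,A^{n-1}v$ be a basis of $T_pM$ and choose a polynomial $f$ with $Bv=f(A_p)v$. Then $B_p-f(A_p)$ annihilates every $A^kv$, so $B_p=f(A_p)$.

Denote by $x,y,z$ the commuting operations which apply $A_p$ to the first argument, the second argument and the value of a $(1,2)$-tensor at $p$. There is a polynomial $Q$ in $x,y,z$ with
\[
\bigl(f(x)-f(z)\bigr)\bigl(f(y)-f(z)\bigr)=Q\cdot(x-z)(y-z).
\]
In the notation of the proof of Lemma \ref{lem:key}, this says that $(\lambda_B\rho_BT)_p=Q\,(\lambda_A\rho_AT)_p$ for every $(1,2)$-tensor field $T$. Moreover $\lambda_A\rho_AN_B=\lambda_B\rho_BN_A$, since both sides equal $\lambda_A\rho_A\lambda_B\rho_B\beta$. Therefore
\[
(H_B)_p=(\lambda_B\rho_BN_B)_p=Q\,(\lambda_A\rho_AN_B)_p=Q\,(\lambda_B\rho_BN_A)_p=Q^2(H_A)_p,
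\]
which is zero.
\end{proof}

The second proposition is \cite[Corollary 4.11]{AL}. The last step of its proof is the argument of \cite[Lemma 2.5]{AL}.

\begin{proposition}
If $A$ is $\gl$-regular at $p$ and has a symmetry $B$ with $B_p=A_p^2$, then $(H_A)_p=0$.
\end{proposition}

\begin{proof}
Since $N_A$ is skew-symmetric, $A$ is a symmetry of itself. By \eqref{eq:HS} and Lemma \ref{lem:key}, for all $w\in T_pM$,
\[
H_A(Aw,w)=S_A(Bw,w)-A\,S_A(Aw,w)=(B-A^2)_p\,S_A(w,w)=0.
\]
Polarizing and using the skew-symmetry of $H_A$, we get $H_A(Aw,w')=H_A(w,Aw')$ for all $w,w'\in T_pM$. Now let $v,Av,\dots,A^{n-1}v$ be a basis of $T_pM$. Then $H_A(A^iv,A^jv)$ depends only on $i+j$. Being both symmetric and skew-symmetric in $i,j$, it is zero.
\end{proof}

\end{document}
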